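\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
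\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Conjugacy of Cartan subalgebras of locally finite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chevalley, all Cartan subalgebras of a finite-dimensional complex Lie algebra are conjugate. This is known to fail for $\gl_\infty$, $\fsl_\infty$, $\so_\infty$, and $\fsp_\infty$.

We prove a dichotomy for every simple or locally reductive locally finite Lie algebra $\g$ of dimension less than the continuum. Either $\g$ is a direct sum of finite-dimensional reductive Lie algebras, and Chevalley's theorem holds, or $\g$ has Cartan subalgebras indexed by the sequences of real numbers, two of which are conjugate exactly when the sequences eventually agree. In countable dimension the second alternative excludes any Borel classification by the orbits of a Polish group, in particular by countable structures.

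Assuming the continuum hypothesis, we then show that the bound on the dimension is sharp: there is a simple Lie algebra $\fsl(V,V_*)$ of dimension continuum all of whose Cartan subalgebras are conjugate. Thus the continuum hypothesis is equivalent to the existence of a simple locally finite Lie algebra of dimension $\aleph_1$ which satisfies Chevalley's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of how far Chevalley's conjugacy theorem extends to locally finite Lie algebras. Stewart \cite{S} proved it for Lie algebras generated by finite-dimensional ideals. Neeb and Penkov \cite{NP} described the Cartan subalgebras of the Lie algebras $\gl(V,V_*)$ of finite rank operators, found that those of $\gl_\infty$ are not all conjugate, and raised the problem of determining the conjugacy classes. Dan-Cohen, Penkov, and Snyder \cite{DPS} characterized the Cartan subalgebras of all locally reductive Lie algebras. For $\gl_\infty$, $\fsl_\infty$, $\so_\infty$, and $\fsp_\infty$ they translated the conjugacy problem into the linear algebra of complement data and showed that there are continuum many classes. Their method depends on the natural representation, and a general simple locally finite Lie algebra has no such representation. For background on locally finite Lie algebras see \cite{BS} and \cite{BZ}, and for conjugacy theorems in other infinite-dimensional settings see \cite{PK} and \cite{CNPY}.

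The paper has two parts. Sections \ref{towers} and \ref{small} treat locally finite Lie algebras $\g$ of dimension less than $2^{\aleph_0}$. The main result there, Theorem \ref{main}, applies whenever $\g/\rad\g$ is not a direct sum of finite-dimensional simple Lie algebras. It produces maximal toral subalgebras indexed by the sequences of real numbers, two of which are conjugate if and only if the sequences agree from some point on. For simple and for locally reductive $\g$ this gives a converse to Stewart's theorem: the Cartan subalgebras are conjugate only if $\g$ is a direct sum of finite-dimensional ideals. In all other cases there are at least continuum many classes. If the dimension is countable, then by a theorem of Kechris and Louveau \cite{KL} these classes admit no Borel classification by the orbits of a Polish group. The last statement is new already for the four Lie algebras of \cite{DPS}. It shows that complement data cannot be replaced by numerical invariants, by countable sets of numbers, or by countable graphs. The proof uses no classification of locally finite Lie algebras. We deform a toral subalgebra by an infinite product of inner automorphisms, and we detect the parameters of the deformation through the transcendence degree of a field of traces.

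In Section \ref{large} we show that the restriction on the dimension reflects a real phenomenon. Theorem \ref{example} asserts that, under the continuum hypothesis, there is a simple Lie algebra $\fsl(V,V_*)$ of dimension $2^{\aleph_0}$ whose Cartan subalgebras are all toral and all conjugate. It is built in $\aleph_1$ steps, by adjoining automorphisms which carry a fixed Cartan subalgebra to the others. The difficulty is to keep the fixed subalgebra maximal while doing so. Several ideas here have precedents elsewhere. The overall plan resembles the construction of a counterexample to Naimark's problem by Akemann and Weaver \cite{AW}; that problem has since been settled without extra axioms \cite{O}, \cite{T}, and Corollary \ref{ch} below is parallel to \cite[Corollary 6.3]{T}. Bilinear forms for which infinite-dimensional subspaces have small orthogonal complements appear in \cite{BG}. The way we choose new automorphisms is a linear analogue of the construction of cofinitary permutation groups \cite{Z}, and our sparse diagrams are modeled on the full linear matrices of \cite{C}.

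\section{Preliminaries}

The ground field is $\C$. A Lie algebra is \emph{locally finite} if each of its finitely generated subalgebras is finite dimensional. Throughout the paper $\g$ denotes a locally finite Lie algebra, and $\z_\g(\fa)$ is the centralizer of a subset $\fa$. As in \cite{DPS}, $\g$ is \emph{locally reductive} if it is the union of a sequence of finite-dimensional reductive Lie algebras, each reductive in the next. Two subalgebras are \emph{conjugate} if some automorphism of $\g$ maps one onto the other. An automorphism is \emph{inner} if it is a product of automorphisms $\exp \ad y$ with $\ad y$ locally nilpotent.

For finite-dimensional subalgebras $\fa\subseteq\fb$ we have $\fa\cap\rad\fb\subseteq\rad\fa$. Hence the set $\rad\g$ of elements which lie in the radical of every finite-dimensional subalgebra containing them is the largest locally solvable ideal of $\g$, and $\g/\rad\g$ has zero radical. Moreover, if a finite-dimensional subspace $F$ meets $\rad\g$ trivially, then $F\cap\rad\fa=0$ for all sufficiently large $\fa$. We will often use the Levi--Malcev theorem: a semisimple subalgebra of a finite-dimensional Lie algebra lies in a Levi subalgebra.

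An element $x\in\g$ is \emph{semisimple} if $\ad x$ is diagonalizable, and \emph{integral} if in addition the eigenvalues of $\ad x$ are integers. A subalgebra is \emph{toral} if it consists of semisimple elements. Such a subalgebra is abelian, since $[x,y]=\lambda y$ implies $(\ad y)^2x=0$. For any $x$ the operator $\ad x$ is locally finite and so has a semisimple part $(\ad x)_{ss}$. We call $\g$ \emph{ad-splittable} if $(\ad x)_{ss}\in\ad\g$ for all $x\in\g$.

\begin{lemma}\label{classes}
If $\g$ is perfect or locally reductive, then $\g$ is ad-splittable. If $\g$ is simple or locally reductive, then $\rad\g$ is central.
\end{lemma}

\begin{proof}
For a locally reductive $\g=\bigcup_i\g_i$, the Jordan decomposition in $\g_i$ gives the first assertion. The second holds because $\g_i\cap\rad\g$ is a solvable ideal of $\g_i$.

Let $\g$ be perfect and $x\in\g$. Then $x\in[\fa,\fa]$ for a finite-dimensional subalgebra $\fa$. Choose a finite-dimensional $\fa$-submodule $M\subseteq\g$ such that $\fa$ has the same kernel on $M$ as on $\g$. The derived algebra of a linear Lie algebra is algebraic \cite[7.9]{Bo}. So for each finite-dimensional submodule $M'\supseteq M$, some $y\in[\fa,\fa]$ acts on $M'$ as $(\ad x)_{ss}$. By the choice of $M$, the operator $\ad y$ does not depend on $M'$, and it equals $(\ad x)_{ss}$.

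Finally, let $\g$ be simple and suppose $\rad\g=\g$. Then $\g=[\g,\g]$ is locally nilpotent. A nonzero $x$ lies in the ideal generated by $[x,\g]$. Hence in some finite-dimensional nilpotent subalgebra $\fa$ it generates an ideal $I$ with $I=[\fa,I]$, which is impossible.
\end{proof}

For a subalgebra $\h$, let $\overline{\g^0(\h)}$ be the set of elements of $\g$ annihilated by some power of each finite-dimensional subalgebra of $\h$. We call $\h$ a \emph{Cartan subalgebra} if $\h=\overline{\g^0(\h)}$. For locally reductive $\g$ this is one of the equivalent definitions in \cite[Theorem 3.2]{DPS}, and the next proposition is a direct extension of that theorem.

\begin{prop}\label{cartan}
Let $\g$ be ad-splittable. Then $\ft\mapsto\z_\g(\ft)$ is a bijection from the maximal toral subalgebras to the Cartan subalgebras of $\g$. In particular it induces a bijection of conjugacy classes.
\end{prop}

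\begin{proof}
For $x\in\g$ choose $x'$ with $\ad x'=(\ad x)_{ss}$. Let $\ft$ be maximal toral and $\h=\z_\g(\ft)$. Then $\ft$ is the set of semisimple elements of $\h$. If $x\in\h$, then $x'$ centralizes $\ft$, so $x'\in\ft$ and $\ad x$ is locally nilpotent on $\h$. Engel's theorem gives $\h\subseteq\overline{\g^0(\h)}$, and clearly $\overline{\g^0(\h)}\subseteq\z_\g(\ft)=\h$.

Conversely, let $\h$ be a Cartan subalgebra. Each $x\in\h$ acts locally nilpotently on $\h$. Hence the semisimple elements of $\h$ are central in $\h$ and form a toral subalgebra $\ft$. For $x\in\h$ the element $x'$ centralizes $\h$, so it lies in $\overline{\g^0(\h)}=\h$, and thus in $\ft$. Therefore $\ad x$ is locally nilpotent on $\z_\g(\ft)$, and Engel's theorem yields $\z_\g(\ft)=\h$. It follows that $\ft$ is maximal toral.
\end{proof}

\section{Towers in locally finite Lie algebras}\label{towers}

In this section we find the configuration along which toral subalgebras will be deformed. The dimension of $\g$ is arbitrary here.

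\begin{defn}
A \emph{tower} in $\g$ consists of an element $x\in\g$, finite-dimensional semisimple subalgebras $\fj_n$, and integral elements $h_n\in\fj_n$, for $n\in\Z_{>0}$, with the following properties:
\begin{enumerate}
\item the ideal of $\fj_n$ generated by $h_n$ is $\fj_n$;
\item $[h_n,\fj_m]=0$ for $m>n$;
\item \label{T3} let $\fa_n$ be the subalgebra generated by $x,\fj_1,\dots,\fj_n$, let $Q_1=\C x$, and let $Q_{n+1}$ be the $\fj_n$-submodule of $\g$ generated by $Q_n$. Then the $\fa_n$-module $\g$ has a finite-dimensional subquotient $M_n$ whose trace form $\beta_n$ satisfies $\beta_n(Q_n,\fj_n)\neq0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{tower}
If $\g/\rad\g$ is not a (possibly empty) direct sum of finite-dimensional simple Lie algebras, then $\g$ has a tower.
\end{prop}

We begin with the inductive step. Call $(\m,\s)$ a \emph{large pair} if $\m$ is the union of an increasing sequence of finite-dimensional semisimple Lie algebras $\m_i$, and $\s\simeq\fsl_2$ is a subalgebra of $\m$ with $\dim[\s,\m]=\infty$.

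\begin{lemma}\label{step}
Let $(\m,\s)$ be a large pair. There exist a nonzero finite-dimensional semisimple subalgebra $\fj\subseteq\m$, an element $h$ of a coroot lattice of $\fj$ which generates $\fj$ as an ideal, and a large pair $(\m',\s')$ with $\m'\subseteq\z_\m(h)$, such that:
\begin{enumerate}
\item $\s$ normalizes $\fj$ and acts nontrivially on each simple ideal of $\fj$;
\item $(\C x+\fj)\cap\s'\neq0$ for every nonzero $x\in\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\fl$ of $\m_i$ generated by $\s$ contains $[\s,\m_i]$. Take $i$ so large that $\fl$ has rank at least $3$, and fix a Cartan subalgebra of $\fl$. Every nontrivial finite-dimensional simple $\fl$-module has either a nonzero minuscule weight or a root among its weights. The $\fl$-module $\m$ is a direct sum of finite-dimensional simple modules, infinitely many of which are nontrivial. Hence some weight space $\m^\mu$ with $\mu\neq0$ is infinite dimensional.

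Choose a root $\alpha$ of $\fl$ with $\mu(\alpha^\vee)\neq0$. As the rank is at least $3$, the coroot lattice contains an element $h\neq0$ with $\alpha(h)=\mu(h)=0$. Write $\fl=\fj\oplus\fk$, where $\fj$ is the ideal of $\fl$ generated by $h$ and $\fk$ is the complementary ideal. Assertion (1) holds because $\s$ generates $\fl$ as an ideal. Let $\m'$ be the derived algebra of $\z_\m(h)$. It is the union of the derived algebras of the reductive Lie algebras $\z_{\m_k}(h)$, $k\geq i$, and it contains $\fk$ and $\m^\mu=[\alpha^\vee,\m^\mu]$.

If $\alpha$ is a root of $\fj$, let $\s'\subseteq\fj$ be the corresponding $\fsl_2$. Then $\s'\subseteq\m'$ and $[\s',\m']\supseteq\m^\mu$, and (2) is clear. If $\alpha$ is a root of $\fk$, let $\s'$ be the projection of $\s$ to $\fk$. Again (2) is clear. Since $\s'$ generates $\fk$ as an ideal, $\fk$ is spanned by finitely many conjugates of $\s'$ under inner automorphisms of $\fk$, and these extend to automorphisms of $\m'$. As $[\fk,\m']\supseteq\m^\mu$ is infinite dimensional, so is $[\s',\m']$.
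\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Suppose first that $\g$ contains a large pair $(\m^{(1)},\s_1)$. Applying Lemma \ref{step} to $(\m^{(n)},\s_n)$ defines $\fj_n$, $h_n$, and $(\m^{(n+1)},\s_{n+1})$ inductively. The $h_n$ are integral, and the first two properties of a tower hold. Let $x$ be a nonzero element of $\s_1$. Assume that $Q_n\cap\s_n$ contains an element $x_n\neq0$, as it does for $n=1$. Then $x_n$ acts nontrivially on each simple ideal of $\fj_n$, so $Q_{n+1}\supseteq\C x_n+\fj_n$, and $Q_{n+1}\cap\s_{n+1}\neq0$. Take $M_n=\fa_n$. The form $\beta_n$ is nondegenerate on $\fj_n$, and $0\neq[x_n,\fj_n]\subseteq\fj_n$. Therefore
$$\beta_n(x_n,[\fj_n,\fj_n])=\beta_n([x_n,\fj_n],\fj_n)\neq0,$$
which proves Property (\ref{T3}).

Now suppose that $\g$ contains no large pair. Put $\bar\g=\g/\rad\g$, and let $S$ be the sum of the finite-dimensional simple ideals of $\bar\g$. We claim that $S$ contains every subalgebra $\bar\s\simeq\fsl_2$ of $\bar\g$. Lift $\bar\s$ to a subalgebra $\s\simeq\fsl_2$ of $\g$. If $P=[\bar\s,\bar\g]$ were infinite dimensional, there would be finite-dimensional $\s$-submodules $F_i=[\s,F_i]$ of $\g$, of unbounded dimension, meeting $\rad\g$ trivially. Choose nested finite-dimensional subalgebras $\fb_i\supseteq\s+F_i$ with $F_i\cap\rad\fb_i=0$, and nested Levi subalgebras $\m_i\subseteq\fb_i$ containing $\s$. The $\s$-module $F_i$ embeds in $\fb_i/\rad\fb_i\simeq\m_i$, so $(\bigcup_i\m_i,\s)$ would be a large pair. Thus $\dim P<\infty$. We have $\bar\g=P\oplus\z_{\bar\g}(\bar\s)$, and the second summand normalizes $P$. So the subalgebra generated by $P$ is a finite-dimensional ideal containing $\bar\s$. Its radical is stable under derivations, hence is an ideal of $\bar\g$, hence is zero. This proves the claim.

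The ideal $\z_{\bar\g}(S)$ therefore contains no $\fsl_2$. It is locally solvable, and so it is zero. By hypothesis there is an $x\in\g$ whose image is not in $S$. Since derivations of a finite-dimensional simple Lie algebra are inner, $x$ acts nontrivially on infinitely many distinct simple ideals $M_1,M_2,\ldots$ of $S$. By the Levi--Malcev theorem we can lift the sums $M_1\oplus\dots\oplus M_n$ to nested subalgebras $\fj_1\oplus\dots\oplus\fj_n$ of $\g$. Let $h_n$ be a coroot of $\fj_n$. As $x$ acts on $M_n$ by a nonzero inner derivation, the trace form of $M_n$ satisfies $\beta_n(x,\fj_n)\neq0$. Since $x\in Q_n$, we have a tower.
\end{proof}

\section{Conjugacy in dimension less than the continuum}\label{small}

If $\g$ has countable dimension, fix an exhaustion of $\g$ by finite-dimensional subspaces $F_i$. We give the set of subspaces of $\g$ the Borel structure generated by the maps $\h\mapsto\h\cap F_i$ to the Grassmannians of the $F_i$. Our first main result is the following.

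\begin{thm}\label{main}
Let $\g$ be a locally finite Lie algebra with $\dim\g<2^{\aleph_0}$, and suppose that $\g/\rad\g$ is not a direct sum of finite-dimensional simple Lie algebras. Then $\g$ has maximal toral subalgebras $\ft_p$, indexed by the sequences $p=(p_n)$ of real numbers, such that the following are equivalent:
\begin{enumerate}
\item \label{m1} $\ft_p$ and $\ft_q$ are conjugate;
\item \label{m2} $\ft_p$ and $\ft_q$ are conjugate by an inner automorphism;
\item \label{m3} $p_n=q_n$ for all but finitely many $n$.
\end{enumerate}
If $\g$ has countable dimension, the map $p\mapsto\z_\g(\ft_p)$ can be chosen Borel.
\end{thm}

We first set up the construction and prove three lemmas. Fix a tower in $\g$. The simply connected group $J_n$ with Lie algebra $\fj_n$ acts on $\g$ by inner automorphisms. It is a product of finitely many root subgroups \cite[2.2]{Bo}. So there are root vectors $y_{n,1},\dots,y_{n,r_n}\in\fj_n$ such that the automorphisms
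$$u_n(c_n)=\exp(c_{n,1}\ad y_{n,1})\cdots\exp(c_{n,r_n}\ad y_{n,r_n}),\qquad c_n\in\C^{r_n},$$
exhaust the image of $J_n$. For a sequence $c=(c_n)$ put $u^n(c)=u_1(c_1)\cdots u_n(c_n)$.

Let $Z_n$ be the centralizer in $\g$ of $h_1,\dots,h_n$ and of all $\fj_m$ with $m>n$. Then $h_n\in Z_n\subseteq Z_{n+1}$, and each $h_n$ is central in $Z=\bigcup_nZ_n$. For $m>n$ the group $J_m$ fixes $Z_n$ pointwise. Hence there is an injective homomorphism
$$\varphi_c:Z\to\g,\qquad \varphi_c|_{Z_n}=u^n(c)|_{Z_n}.$$
Fix a subalgebra $\ft$ which is maximal among the toral subalgebras of $\g$ contained in $Z$. It contains every $h_n$. Put $\ft(c)=\varphi_c(\ft)$; this is a toral subalgebra of $\g$. Finally, define polynomials
$$f_n(c_1,\dots,c_n)=\beta_n\big(x,u^n(c)h_n\big).$$

Fix a basis of $\g$. Let $k\subseteq\C$ be the field generated by the structure constants, by the coefficients of the $f_n$, and by the coordinates of the $h_n$, of the $y_{n,i}$, and of a basis of $\ft$. Then $|k|\leq\dim\g<2^{\aleph_0}$. We say that $c$ is \emph{generic} if its coordinates $c_{n,i}$ are algebraically independent over $k$.

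\begin{lemma}\label{maximal}
If $c$ is generic, then $\ft(c)$ is a maximal toral subalgebra of $\g$.
\end{lemma}

\begin{proof}
By the choice of $\ft$, it suffices to show that an element $y$ commuting with all $\varphi_c(h_m)$ lies in $\varphi_c(Z)$. Let $K$ be generated over $k$ by the coordinates of $y$. The transcendence degree of $K(c_1,\dots,c_n)$ over $k(c_1,\dots,c_n)$ is finite and nonincreasing in $n$. Choose $n$ where it attains its minimum. Then the coordinates of $c_{n+1},c_{n+2},\ldots$ are algebraically independent over $K'=K(c_1,\dots,c_n)$.

The element $y'=u^n(c)^{-1}y$ has coordinates in $K'$ and commutes with $h_1,\dots,h_n$. For $m>n$ it satisfies
$$[\,y',\,u_{n+1}(c_{n+1})\cdots u_m(c_m)h_m\,]=0.$$
These are polynomial equations in $c_{n+1},\dots,c_m$ with coefficients in $K'$, so they hold identically. Setting $c_{n+1}=\dots=c_{m-1}=0$, we see that $y'$ commutes with the orbit $J_mh_m$, which spans $\fj_m$. Thus $y'\in Z_n$ and $y=\varphi_c(y')$.
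\end{proof}

\begin{lemma}\label{depends}
The polynomial $f_n$ is not independent of $c_n$.
\end{lemma}

\begin{proof}
By invariance of the trace form, $f_n=\beta_n\big(u^{n-1}(c)^{-1}x,\,u_n(c_n)h_n\big)$. The vectors $u^{n-1}(c)^{-1}x$ span $Q_n$. The differences $u_n(c_n)h_n-h_n$ span a submodule of $\fj_n$ with trivial action on the quotient, so they span $\fj_n$. The lemma now follows from $\beta_n(Q_n,\fj_n)\neq0$.
\end{proof}

For a toral subalgebra $\ft'$ and an element $y\in\g$, let $A(\ft',y)\subseteq\C$ be the set of all numbers $\tr_M(\ad y\,\ad h)$. Here $h$ runs over the integral elements of $\ft'$, and $M$ over the finite-dimensional subquotients of $\g$ as a module over the subalgebra generated by $y$ and $h$. Clearly $A(\psi\ft',\psi y)=A(\ft',y)$ for every automorphism $\psi$ of $\g$, and $f_n(c)\in A(\ft(c),x)$.

\begin{lemma}\label{traces}
Let $K\supseteq k$ be an algebraically closed subfield of $\C$. If $y$ and a spanning set of $\ft'$ have coordinates in $K$, then $A(\ft',y)\subseteq K$.
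\end{lemma}

\begin{proof}
An integral element $h\in\ft'$ lies in a finite-dimensional subspace $\fb\subseteq\ft'$ defined over $K$. The weights $\lambda$ of $\fb$ on $\g$ are defined over $K$, and $\lambda(h)\in\Z$. Hence the linear equations $\lambda(h')=\lambda(h)$ have a solution $h'\in\fb$ with coordinates in $K$, and $\ad h'=\ad h$. As a module over the subalgebra generated by $y$ and $h'$, the space $\g$ is a union of finite-dimensional submodules defined over $K$. Since $K$ is algebraically closed, these have composition series defined over $K$. So the trace of $\ad y\,\ad h$ on any simple subquotient of $\g$ lies in $K$, and the same follows for $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|k|<2^{\aleph_0}$, there are complex numbers $c_{n,i}(s)$, for $n\in\Z_{>0}$, $1\leq i\leq r_n$, and $s\in\R$, which are algebraically independent over $k$. For a sequence $p$ put $c(p)=(c_n(p_n))_n$ and $\ft_p=\ft(c(p))$. By Lemma \ref{maximal}, $\ft_p$ is maximal toral.

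If $p_n=q_n$ for $n>N$, the inner automorphism $u^N(c(q))\,u^N(c(p))^{-1}$ maps $\ft_p$ onto $\ft_q$. Thus (\ref{m3}) implies (\ref{m2}), which implies (\ref{m1}).

Suppose that $\psi\ft_p=\ft_q$ for an automorphism $\psi$. Let $K$ be the algebraic closure of the field generated over $k(c(q))$ by the coordinates of $\psi x$. It has finite transcendence degree over $k(c(q))$. By Lemma \ref{traces},
$$f_n(c(p))\in A(\ft_p,x)=A(\ft_q,\psi x)\subseteq K$$
for all $n$. Let $K_n$ be generated over $k(c(q))$ by the coordinates of $c_1(p_1),\dots,c_{n-1}(p_{n-1})$. If $p_n\neq q_n$, the coordinates of $c_n(p_n)$ are algebraically independent over $K_n$. By Lemma \ref{depends} and the genericity of $c(p)$, the number $f_n(c(p))$ is a nonconstant polynomial in them over $K_n$. So it is transcendental over $K_n$, whereas $f_m(c(p))\in K_n$ for $m<n$. Therefore the numbers $f_n(c(p))$ with $p_n\neq q_n$ are algebraically independent over $k(c(q))$. As they lie in $K$, there are only finitely many of them. Hence (\ref{m1}) implies (\ref{m3}).

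If $\g$ has countable dimension, then $k$ is countable. By Mycielski's theorem \cite[19.1]{K}, $\C$ contains a Cantor set which is algebraically independent over $k$, so the functions $c_{n,i}$ can be chosen Borel. Then $\z_\g(\ft_p)\cap F_i$ is cut out by countably many linear equations whose coefficients are Borel functions of $p$. This proves the last assertion.
\end{proof}

Let $\g$ have countable dimension. We say that its Cartan subalgebras are \emph{classifiable} if there are a Borel action of a Polish group on a standard Borel space $\Omega$ and a Borel map from the set of Cartan subalgebras to $\Omega$, such that two Cartan subalgebras are conjugate exactly when their images lie in the same orbit. This includes classification by sequences of numbers, by countable sets of numbers, and by isomorphism types of countable structures. Kechris and Louveau \cite{KL} proved that eventual equality of real sequences admits no Borel classification of this kind.

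\begin{cor}\label{dichotomy}
Let $\g$ be an ad-splittable locally finite Lie algebra with central radical, for instance a simple or a locally reductive one. If $\dim\g<2^{\aleph_0}$, the following are equivalent:
\begin{enumerate}
\item \label{d1} all Cartan subalgebras of $\g$ are conjugate;
\item \label{d2} there are fewer than $2^{\aleph_0}$ conjugacy classes of Cartan subalgebras;
\item \label{d3} $\g$ is the direct sum of its center and of finite-dimensional simple ideals.
\end{enumerate}
If $\g$ has countable dimension, they are also equivalent to:
\begin{enumerate}
\item[(4)] the Cartan subalgebras of $\g$ are classifiable.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (\ref{d3}). A maximal toral subalgebra is then the sum of its projections to the summands, so (\ref{d1}) follows from Chevalley's theorem applied to each simple ideal. Clearly (\ref{d1}) implies (\ref{d2}) and (4). By Proposition \ref{cartan}, Theorem \ref{main}, and \cite{KL}, each of (\ref{d2}) and (4) implies that $\g/\rad\g$ is a direct sum of finite-dimensional simple ideals. Since $\rad\g$ is central, the derived algebra of the preimage of such an ideal is an ideal of $\g$ mapping isomorphically onto it. This gives (\ref{d3}).
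\end{proof}

\section{A simple Lie algebra whose Cartan subalgebras are conjugate}\label{large}

Let $V\times V_*\to\C$ be a nondegenerate pairing of infinite-dimensional vector spaces. Then $\gl(V,V_*)=V\otimes V_*$ is a locally finite Lie algebra of finite rank operators on $V$. Its derived algebra $\fsl(V,V_*)$ is a directed union of Lie algebras $\fsl_n$, and is therefore simple. Both are ad-splittable, and their semisimple elements are the diagonalizable operators. The group $\GL(V,V_*)$ of automorphisms of $V$ which map $V_*\subseteq V^*$ onto itself acts on both.

\begin{thm}\label{example}
Assume the continuum hypothesis. There is a nondegenerate pairing $V\times V_*\to\C$ such that each of the Lie algebras $\gl(V,V_*)$ and $\fsl(V,V_*)$ has the following properties:
\begin{enumerate}
\item its dimension is $2^{\aleph_0}$;
\item its Cartan subalgebras are toral and of countable dimension;
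\item any two of its Cartan subalgebras are conjugate under $\GL(V,V_*)$.
\end{enumerate}
\end{thm}

The proof occupies this section. The continuum hypothesis is needed only in subsection \ref{induction}.

\subsection{Dual systems}

Consider a possibly degenerate pairing $V\times W\to\C$. A \emph{dual system} is a family of vectors $e_i\in V$, $e^i\in W$ with $\langle e_i,e^j\rangle=\delta_{ij}$. For $D\subseteq V$ let $D^\perp$ be its annihilator in $W$. The system is \emph{total} if $\{e_i\}^\perp=0$. An automorphism of the pairing \emph{carries} one system to another if it does so up to reindexing and rescaling. For $\gl(V,V_*)$ the following lemma is contained in \cite{NP}. We include the short proof.

\begin{lemma}\label{systems}
Let $\g$ be $\gl(V,V_*)$ or $\fsl(V,V_*)$. Every maximal toral subalgebra of $\g$ has the form $\ft=\g\cap\bigoplus_i\C\,e_i\otimes e^i$ for a maximal dual system. If the system is total, then $\z_\g(\ft)=\ft$.
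\end{lemma}

\begin{proof}
A maximal toral subalgebra $\ft'$ of $\gl(V,V_*)$ is closed under composition of operators, so it is spanned by its minimal idempotents, and these are pairwise orthogonal. If $p$ is one of them, any rank one idempotent of $p\,\gl(V,V_*)\,p$ commutes with $\ft'$ and hence equals $p$. Thus $\ft'=\bigoplus_i\C\,e_i\otimes e^i$ for a dual system, which must be maximal. A maximal toral subalgebra of $\fsl(V,V_*)$ is the intersection of $\fsl(V,V_*)$ with some such $\ft'$.

A total system is infinite, and $\C e_i$ is the $1$-eigenspace of $e_i\otimes e^i-e_j\otimes e^j\in\ft$ for $j\neq i$. So any $y\in\z_\g(\ft)$ satisfies $ye_i=a_ie_i$, with almost all $a_i$ zero. The operator $y-\sum_ia_i\,e_i\otimes e^i$ annihilates every $e_i$, and totality forces it to vanish.
\end{proof}

\subsection{Tame modules over free groups}

Let $\Gamma$ be the free group on a set $X$. We need a weak form of freeness for $\Gamma$-modules which will survive the adjunction of new automorphisms.

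A \emph{diagram} $T$ over a finite set $Y\subseteq X$ consists of finite-dimensional vector spaces $T_0$ and $T_x$, for $x\in Y$, with linear maps $\lambda,\rho:T_x\to T_0$. Subdiagrams and quotients have the obvious meaning. The \emph{size} of $T$ is $\dim T_0+\sum_x\dim T_x$, and we put
$$\chi(T)=\dim T_0-\sum_x\dim T_x.$$
We call $T$ \emph{sparse} if $\chi(S)\geq0$ for all subdiagrams $S$. A sparse diagram is \emph{reduced} if $\chi(S)>0$ for all subdiagrams $S\neq0,T$, and $\lambda$ and $\rho$ are injective on each $T_x$. For a $\Gamma$-module $V$ define
$$\partial:\bigoplus_{x\in Y}T_x\otimes V\to T_0\otimes V,\qquad \partial(\tau\otimes v)=\lambda(\tau)\otimes v-\rho(\tau)\otimes xv\quad(\tau\in T_x).$$

\begin{defn}\label{tame}
A $\Gamma$-module $V$ is \emph{tame} if for every finite $Y\subseteq X$, every $n$, and every finite-dimensional $U\subseteq V$, there is a finite-dimensional subspace $N=N(Y,n,U)$ of $V$ such that
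$$\partial^{-1}(T_0\otimes U)\subseteq\bigoplus_xT_x\otimes N$$
for all sparse diagrams $T$ over $Y$ of size at most $n$.
\end{defn}

\begin{lemma}\label{reduced}
In Definition \ref{tame} it suffices to consider reduced diagrams.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that a sparse diagram $T$ has a subdiagram $S\neq0,T$ with $\chi(S)=0$. Then $S$ and $T/S$ are sparse and of smaller size. Let $\partial\xi\in T_0\otimes U$, and put $N_1=N(Y,n-1,U)$. Passing to $T/S$, we find $\xi_1\in\bigoplus_xT_x\otimes N_1$ with $\xi-\xi_1\in\bigoplus_xS_x\otimes V$. Then $\partial(\xi-\xi_1)\in S_0\otimes U_1$, where $U_1=U+N_1+\sum_{x\in Y}xN_1$. So $N_1+N(Y,n-1,U_1)$ serves for all such $T$.

Suppose there is no such $S$, but $\lambda$ or $\rho$ annihilates a nonzero $\tau\in T_x$. Then $\tau$, $\lambda(\tau)$, and $\rho(\tau)$ span a subdiagram with $\chi=0$, which must be $T$. In this case $U+\sum_{x\in Y}x^{-1}U$ serves.
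\end{proof}

\begin{lemma}\label{free}
If $V\subseteq V'$ are $\Gamma$-modules, $V$ is tame, and $V'/V$ is free, then $V'$ is tame.
\end{lemma}

\begin{proof}
The extension splits, and a direct sum of two tame modules is tame. So we may assume that $V'$ has a basis $\Omega$ which $\Gamma$ permutes freely. The graph on $\Omega$ with an $x$-edge from each $\omega$ to $x\omega$ is a forest. An element $\xi\in\bigoplus_xT_x\otimes V'$ assigns to each $x$-edge a coefficient in $T_x$, and the edges with nonzero coefficient form a finite forest. If $T$ is reduced and $\omega$ is an end point of this finite forest, then the $\omega$-component of $\partial\xi$ is nonzero. Hence if $\partial\xi\in T_0\otimes U$, then $\xi$ is supported on the paths joining the finitely many elements of $\Omega$ which occur in vectors of $U$.
\end{proof}

\begin{lemma}\label{independent}
Let $V$ be tame, $F\subseteq\Gamma$ finite, and $U\subseteq V$ finite dimensional. Then for all $v$ outside some finite-dimensional subspace of $V$, the vectors $\gamma v$, $\gamma\in F$, are linearly independent modulo $U$.
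\end{lemma}

\begin{proof}
Consider the tree on $\Gamma$ with an $x$-edge from each $\gamma$ to $\gamma x$. We may assume that $F$ is the vertex set of a subtree containing $1$. Let $Y$ be the set of labels of its edges. Define a diagram $\tilde T$ over $Y$ as follows: $\tilde T_0$ has basis $F$, the space $\tilde T_x$ has as basis the $x$-edges of the subtree, and $\lambda$ and $\rho$ send the edge from $\gamma$ to $\gamma x$ to $\gamma x$ and to $\gamma$, respectively.

We claim that $\chi(S)\geq1$ for every nonzero subdiagram $S$ of $\tilde T$. We may assume that some $S_x$ is nonzero. Order $F$ linearly, compatibly with the distance from $1$, and order the edges by their outer ends. For nonzero $\tau\in\bigoplus_x\tilde T_x$, the last vertex occurring in $(\lambda-\rho)\tau$ is the outer end of the last edge occurring in $\tau$. In particular $\lambda-\rho$ is injective. Choose $x$ and a nonzero $\tau\in S_x$ whose last edge is as early as possible. One of the nonzero vectors $\lambda(\tau),\rho(\tau)\in S_0$ involves only vertices preceding the outer end of that edge. So it does not lie in $(\lambda-\rho)(\bigoplus_xS_x)$, and the claim follows.

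Now let $r=\sum_{\gamma\in F}r_\gamma\gamma$ be nonzero, and suppose $rv\in U$. If $r$ is a scalar, then $v\in U$. Otherwise let $T$ be the quotient of $\tilde T$ by $\C r\subseteq\tilde T_0$. It is sparse by the claim. For $\gamma\in F$, telescoping along the path from $1$ to $\gamma$ gives $\gamma\otimes v-1\otimes\gamma v=\partial\xi_\gamma$. Here $\xi_\gamma$ is supported on that path, and its coefficient on the last edge is $v$ or $-x^{-1}v$, where $x$ is the label of the edge. In $T_0\otimes V$ we obtain
$$\partial\Big(\sum_\gamma r_\gamma\xi_\gamma\Big)=-1\otimes rv\in T_0\otimes U.$$
Looking at the last edge of the path to a longest $\gamma$ with $r_\gamma\neq0$, we conclude that $v\in N+\sum_{x\in Y}xN$. The space $N$, given by Definition \ref{tame}, does not depend on $r$.
\end{proof}

\subsection{Conjugating two total systems}

A \emph{triple} $(\Gamma,V,W)$ consists of a free group $\Gamma$ with a basis $X$, two $\Gamma$-modules $V$ and $W$, and a possibly degenerate invariant pairing $V\times W\to\C$. It is \emph{countable} if $X$, $\dim V$, and $\dim W$ are at most countable. An \emph{extension} of it is a triple $(\Gamma',V',W')$ with $X\subseteq X'$, $V\subseteq V'$, and $W\subseteq W'$, in which the actions and the pairing extend the given ones. The next proposition is the heart of the construction.

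\begin{prop}\label{extension}
Let $(\Gamma,V,W)$ be a countable triple with $V$ tame. Let $(e_i,e^i)$ and $(f_i,f^i)$ be total dual systems indexed by $\Z_{>0}$, and let $\mathcal D$ be a countable family of infinite-dimensional subspaces of $V$. Then there is a countable extension $(\Gamma',V',W')$ with $X'=X\sqcup\{\theta\}$ such that:
\begin{enumerate}
\item \label{e1} $\theta$ carries $(e_i,e^i)$ to $(f_i,f^i)$;
\item \label{e2} $V'/V$ is a free $\Gamma$-module, and $V'$ is a tame $\Gamma'$-module;
\item \label{e3} for each $D\in\mathcal D$, the annihilator of $D$ in $W'$ is contained in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The modules and the pairing.}
Let $E^+$, $E^-$, $E_+$, $E_-$ be the spans of the $e_i$, $f_i$, $e^i$, $f^i$, respectively. For $\eps=\pm$ choose complements
$$V=E^\eps\oplus A^\eps,\qquad W=E_\eps\oplus A_\eps.$$
Let $G^\eps\subseteq\Gamma'$ be the set of reduced words ending in $\theta^\eps$. Using formal copies of the complements, put
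$$V'=V\oplus\bigoplus_{\eps}\bigoplus_{g\in G^\eps}gA^\eps,\qquad W'=W\oplus\bigoplus_{\eps}\bigoplus_{g\in G^\eps}gA_\eps.$$
Given a permutation $\pi$ of $\Z_{>0}$ and nonzero scalars $c_i$, set
$$\theta e_i=c_if_{\pi(i)},\qquad\theta e^i=c_i^{-1}f^{\pi(i)}.$$
Let $\theta^\eps$ send $a\in A^\eps$ or $a\in A_\eps$ to its copy $\theta^\eps a$. Let all generators and their inverses act on the formal copies by left multiplication, with $1a=a$. This makes $V'$ and $W'$ into $\Gamma'$-modules. Assertion (\ref{e1}) holds, and $V'/V$ is free over $\Gamma$ because $\Gamma$ acts freely on $G^\eps$.

Let $H$ be the set of reduced words which begin and end with $\theta^{\pm1}$. For $h\in H$, let $\theta^{\eta(h)}$ be the first letter and $\theta^{\eps(h)}$ the last. The \emph{degree} of $h$ is the number of its letters equal to $\theta^{\pm1}$. Choose arbitrary bilinear maps
$$z_h:A^{\eps(h)}\times A_{-\eta(h)}\to\C,\qquad h\in H.$$
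We extend the pairing to $V'\times W$, defining $\langle ga,w\rangle$ by induction on the length of $g$. Let $g=sg'$, where $s$ is the first letter. If $s\in\Gamma$, or if $s=\theta^\eta$ and $w\in E_{-\eta}$, put $\langle ga,w\rangle=\langle g'a,s^{-1}w\rangle$. If $s=\theta^\eta$ and $w\in A_{-\eta}$, put $\langle ga,w\rangle=z_g(a,w)$. The resulting map $W\to(V')^*$ commutes with $\Gamma$. It also commutes with $\theta$ on $E_+$. Indeed, for $w\in E_+$ the identity $\langle\theta v,\theta w\rangle=\langle v,w\rangle$ holds for $v\in E^+$ by duality of the systems, and it holds by definition for $v$ in $A^+$ or in a formal copy. Hence the map extends to a $\Gamma'$-homomorphism $W'\to(V')^*$, and we have an extension of the given triple. It remains to choose $\pi$, the $c_i$, and the $z_h$. Note that the vector spaces $V'$ and $W'$ do not depend on these choices.

\emph{Step 2. Finite approximations.}
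Choose bases $\mathcal A^\eps$ of $A^\eps$. We regard the bases $\mathcal B^+=\{e_i\}\cup\mathcal A^+$ and $\mathcal B^-=\{f_i\}\cup\mathcal A^-$ of $V$ as disjoint sets, and we \emph{settle} their elements by moves of two kinds. A move of the first kind settles one $a\in\mathcal A^\eps$ by fixing the functionals $z_h(a,\cdot)$ for all $h$ with $\eps(h)=\eps$. A move of the second kind, called a \emph{link}, settles an unsettled $e_i$ and an unsettled $f_j$ by declaring $\pi(i)=j$ and fixing $c_i$. One of these two vectors, the \emph{source}, is chosen freely. The other, the \emph{target}, is restricted as follows.

Fix exhaustions of $X$ by finite sets $Y_m$ and of $V$ by finite-dimensional subspaces $V_m$. For the $m$-th link, let $U_m$ be spanned by $V_m$, by the sources and targets of all earlier links, and by the present source. Put $N_m=N(Y_m,m,U_m)$. The target $b$ must satisfy
\begin{equation}\label{remote}
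b\notin U_m+N_m+\sum_{x\in Y_m}xN_m.
\end{equation}
This excludes only finitely many targets. A \emph{position} is a finite sequence of moves. A \emph{completion} of it is an infinite continuation which settles every element of $\mathcal B^+\sqcup\mathcal B^-$, and so determines $\pi$, the $c_i$, and the $z_h$.

\emph{Step 3. Every completion makes $V'$ tame.}
Fix a finite $Y\subseteq X$, an integer $n$, and a finite-dimensional $U\subseteq V'$. Let $T$ be a reduced diagram over $Y\cup\{\theta\}$ of size at most $n$, and let $\partial\xi\in T_0\otimes U$. By Lemma \ref{reduced} we must bound $\xi$ in terms of $Y$, $n$, and $U$. If $T_\theta=0$, Lemma \ref{free} does this. Assume $T_\theta\neq0$.

For $a\in\mathcal A^\eps$, the vectors $ga$ with $g\in\{1\}\cup G^\eps$ are the vertices of a tree with root $a$. It has an $x$-edge from $ga$ to $xga$, for $x\in X'$, whenever $g$ and $xg$ both lie in $\{1\}\cup G^\eps$. The initial vertices of the $x$-edges of all these trees form a basis of a complement in $V'$ to $V$ if $x\in X$, and to $E^+$ if $x=\theta$. Accordingly we write
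$$\xi=\xi_1+\xi_2+\sum_m\tau_m\otimes e_{i_m}.$$
Here $\xi_1$ is supported on the edges of the trees, $\xi_2\in\bigoplus_{x\in Y}T_x\otimes V$, $\tau_m\in T_\theta$, and the $m$-th link joins $e_{i_m}$ to $f_{j_m}$. We have $\partial(\xi-\xi_1)\in T_0\otimes V$. As in Lemma \ref{free}, an end point of the support of $\xi_1$ which is not a root must occur in a vector of $U$. So $\xi_1$ is supported on the paths from finitely many fixed vertices to their roots. Consequently
$$\partial\xi_2+\sum_m\big(\lambda(\tau_m)\otimes e_{i_m}-c_{i_m}\rho(\tau_m)\otimes f_{j_m}\big)\in T_0\otimes V_{m_0}$$
for some $m_0$ depending only on $Y$, $n$, and $U$. We may assume $m_0\geq n$ and $Y\subseteq Y_{m_0}$.

Suppose that the last $m$ with $\tau_m\neq0$ satisfies $m\geq m_0$, and let $b$ be the target of the $m$-th link. Since $\lambda$ and $\rho$ are injective, there is a nonzero $t\in T_0$ with
$$\partial\xi_2+t\otimes b\in T_0\otimes U_m.$$
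Let $\bar T$ be the diagram over $Y$ obtained from $T$ by deleting $T_\theta$ and replacing $T_0$ with $T_0/\C t$. A subdiagram $\bar S$ of $\bar T$ pulls back to a subdiagram $S$ of $T$ with $t\in S_0$ and $S_\theta=0$. Then $S\neq0,T$, so $\chi(\bar S)=\chi(S)-1\geq0$. Thus $\bar T$ is sparse, and the tameness of $V$ gives $\xi_2\in\bigoplus_xT_x\otimes N_m$. But then $b$ violates (\ref{remote}).

Hence $\tau_m=0$ for $m\geq m_0$, and $\partial\xi_2\in T_0\otimes U_{m_0}$. Since deleting $T_\theta$ leaves a sparse diagram, $\xi_2\in\bigoplus_xT_x\otimes N_{m_0}$. This bounds $\xi$ and proves (\ref{e2}).

\emph{Step 4. Expressions and their values.}
An \emph{expression} is a family $\sigma$ of tensors $\sigma_h\in V\otimes A_{-\eta(h)}$, for $h\in H$, almost all zero. Its degree is the largest degree of an $h$ with $\sigma_h\neq0$. Given a completion, $\val\sigma$ is the sum of the numbers $\langle hv,w\rangle$ over all $h$ and all terms $v\otimes w$ of $\sigma_h$.

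Expand the first factor of $\sigma_h$ in the basis $\mathcal B^{\eps}$, where $\eps=\eps(h)$, and consider a term $b\otimes w$ with $b$ settled. If $b\in\mathcal A^\eps$, its value is $z_h(b,w)$. Otherwise $\theta^\eps b$ is a known vector of $V$. If $h=\theta^\eps$, the value is then known as well. If not, $h=h'\gamma\theta^\eps$ with $h'\in H$ and $\gamma\in\Gamma$, and the term may be replaced by the term $\gamma\theta^\eps b\otimes w$ at $h'$, which has smaller degree. We call this \emph{reducing} the term. By induction on the degree, $\val\sigma$ is determined by a finite initial part of any given completion, and it does not involve any $z_h$ with $h$ of degree greater than that of $\sigma$.

For a position, let $S^\eps\subseteq V$ be the span of the settled elements of $\mathcal B^\eps$. An expression $\sigma$ of degree $\ell$ is \emph{open} at this position if $\sigma_h\notin S^{\eps(h)}\otimes W$ for some $h$ of degree $\ell$. We claim that in this case $\val\sigma$ is not the same for all completions of the position.

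We use induction on $\ell$. There is an unsettled $b\in\mathcal B^\eps$ whose coefficients $w_h$ in the $\sigma_h$, for $h$ of degree $\ell$ with $\eps(h)=\eps$, are not all zero. Settle all other basis vectors occurring in terms of degree $\ell$, never using $b$ as a target, and reduce those terms. For all completions of the new position,
$$\val\sigma=\text{const}+\val\sigma'+\sum_h\langle hb,w_h\rangle,$$
where $\sigma'$ is a fixed expression of degree less than $\ell$, equal to zero if $\ell=1$. If $b\in\mathcal A^\eps$, the last sum is $\sum_hz_h(b,w_h)$. It can be varied without affecting $\val\sigma'$, and we are done. Otherwise we may assume by symmetry that $\eps=+$ and $b=e_i$. We make a link with source $e_i$ and a target $f_j$ to be chosen.

If $\ell=1$, then $\val\sigma=\text{const}+c_i\langle f_j,w_\theta\rangle$ with $0\neq w_\theta\in A_-$. We have $\langle f_j,w_\theta\rangle\neq0$ for infinitely many $j$, since otherwise totality would give $w_\theta=\sum_j\langle f_j,w_\theta\rangle f^j\in E_-$. Choose such an $f_j$ which is allowed as a target, and vary $c_i$.

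If $\ell>1$, take $c_i=1$ and reduce the terms of the last sum. We get $\val\sigma=\text{const}+\val\sigma''$, where $\sigma''$ has degree at most $\ell-1$, and
$$\sigma''_{h'}=\sigma'_{h'}+\sum_\gamma\gamma f_j\otimes w_{h'\gamma\theta}$$
for $h'$ of degree $\ell-1$. Fix $h'$ for which the set $F$ of those $\gamma$ with $w_{h'\gamma\theta}\neq0$ is nonempty. If $\eps(h')=-$, then $1\notin F$, because the words $h'\gamma\theta$ are reduced. Let $U$ be a finite-dimensional subspace of $V$ which contains $e_i$ and all previously settled vectors, and satisfies $\sigma'_{h'}\in U\otimes W$. By Lemma \ref{independent} we can choose the target so that the vectors $\gamma f_j$, for $\gamma\in F\cup\{1\}$, are independent modulo $U$. After the link, $S^+\subseteq U$ and $S^-\subseteq U+\C f_j$. For either sign of $\eps(h')$ it follows that $\sigma''_{h'}\notin S^{\eps(h')}\otimes W$. So $\sigma''$ is open of degree $\ell-1$, and the claim follows by induction.

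\emph{Step 5. The choice of a completion.}
Let $D\in\mathcal D$, and let $\Lambda\subseteq W'$ be finite dimensional. We show by induction on $\dim\Lambda$ that every position can be continued to one for which all completions satisfy $\Lambda\cap D^\perp\subseteq W$. We may assume that there is a vector $w'\in\Lambda\setminus W$. By the definition of $W'$,
$$w'=w+\sum_{h\in H,\ \gamma\in\Gamma}(h\gamma)^{-1}w_{h,\gamma},$$
with $w\in W$ and with $w_{h,\gamma}\in A_{-\eta(h)}$ not all zero. For $d\in D$ we have
$$\langle d,w'\rangle=\langle d,w\rangle+\val\sigma,\qquad\text{where }\ \sigma_h=\sum_\gamma\gamma d\otimes w_{h,\gamma}.$$
As $D$ is infinite dimensional, Lemma \ref{independent} provides a $d\in D$ for which the vectors $\gamma d$ occurring here are independent modulo $S^++S^-$. Then $\sigma$ is open, so by Step 4 some completion has $\langle d,w'\rangle\neq0$. A finite initial part of this completion determines the functional $\langle d,\cdot\rangle$ on $\Lambda$. Apply the induction hypothesis to the kernel of this functional.

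Now let $D$ run over $\mathcal D$ and $\Lambda$ over an exhaustion of $W'$. We meet these countably many requirements in turn, alternating them with moves which ensure that every basis vector is eventually settled. The resulting completion satisfies (\ref{e3}).
\end{proof}

\subsection{The transfinite construction}\label{induction}

\begin{proof}[Proof of Theorem \ref{example}]
We construct a chain of countable triples $(\Gamma_\nu,V_\nu,W_\nu)$, for $\nu<\omega_1$, together with increasing countable families $\mathcal D_\nu$ of infinite-dimensional subspaces of $V_\nu$. At limit ordinals we take unions. We maintain the following conditions:
\begin{enumerate}
\item[(a)] $V_\nu$ is tame, and $V_{\nu+1}/V_\nu$ is a free $\Gamma_\nu$-module;
\item[(b)] for $D\in\mathcal D_\nu$, the annihilator of $D$ in $W_{\nu+1}$ lies in $W_\nu$.
\end{enumerate}
Tameness passes to a limit ordinal $\delta$. Indeed, any finite set of generators lies in some $\Gamma_\nu$ with $\nu<\delta$, the $\Gamma_\nu$-module $V_\delta/V_\nu$ is free by (a), and Lemma \ref{free} applies.

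Let $\Gamma_0$ be trivial, let $V_0$ and $W_0$ be spanned by a countably infinite dual system $B_0$, and let $\mathcal D_0=\{V_0\}$. By (b), $B_0$ remains total at every stage. Each stage $\mu$ creates three kinds of \emph{tasks}: the linear functionals on $W_\mu$, the infinite-dimensional subspaces of $V_\mu$, and the infinite dual systems in $(V_\mu,W_\mu)$. There are $2^{\aleph_0}=\aleph_1$ of them. Using a surjection $\omega_1\to\omega_1\times\omega_1$ whose first coordinate never exceeds its argument, we arrange that each task created at stage $\mu$ is treated at some stage $\nu\geq\mu$, as follows.
\begin{itemize}
\item Given a functional, extend it to a functional $\phi$ on $W_\nu$. Adjoin to $V_\nu$ a free $\Gamma_\nu$-module with one generator $v$, and put $\langle\gamma v,w\rangle=\phi(\gamma^{-1}w)$. Condition (a) holds by Lemma \ref{free}.
\item Given a subspace, add it to $\mathcal D_\nu$.
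\item Given a dual system which is total in $(V_\nu,W_\nu)$, apply Proposition \ref{extension} to $B_0$, this system, and $\mathcal D_\nu$. If the system is not total, change nothing.
\end{itemize}

Let $(\Gamma,\tilde V,W)$ be the union of the chain. Every functional on a countable-dimensional subspace of $W$ is given by a vector of $\tilde V$. By (b), every infinite-dimensional subspace of $\tilde V$ has an annihilator of at most countable dimension.

Consider a maximal dual system $(f_i,f^i)_{i\in I}$ in $(\tilde V,W)$. The set $I$ is at most countable, since a countably infinite set of the $f_i$ is annihilated by all the remaining $f^j$. The system is total. Indeed, a nonzero $w$ annihilating all $f_i$ is not in the span of the $f^i$. So some $v\in\tilde V$ would satisfy $\langle v,w\rangle=1$ and $\langle v,f^i\rangle=0$ for all $i$, contrary to maximality. In particular $I$ is infinite. The system was therefore a task, and it was total when it was treated. Hence an element of $\Gamma$ carries $B_0$ to it.

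Let $V_*=W$, and let $V$ be the quotient of $\tilde V$ by the annihilator of $W$. The pairing $V\times V_*\to\C$ is nondegenerate because $B_0$ is total, and $\Gamma$ acts through $\GL(V,V_*)$. Any maximal dual system in $(V,V_*)$ lifts to a maximal dual system in $(\tilde V,W)$. Assertions (2) and (3) now follow from Lemma \ref{systems} and Proposition \ref{cartan}. Finally, $V$ and $V_*$ have dimension at most $\aleph_1$, and $V$ surjects onto $W_0^*$, which has dimension $2^{\aleph_0}$. This gives (1).
\end{proof}

\begin{cor}\label{ch}
The continuum hypothesis holds if and only if there is a simple locally finite complex Lie algebra of dimension $\aleph_1$ all of whose Cartan subalgebras are conjugate.
\end{cor}

\begin{proof}
If $\aleph_1=2^{\aleph_0}$, Theorem \ref{example} provides such a Lie algebra. If $\aleph_1<2^{\aleph_0}$, Corollary \ref{dichotomy} excludes it.
\end{proof}

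Two questions remain open. The first is whether an infinite-dimensional simple locally finite Lie algebra satisfying Chevalley's theorem can be constructed without additional axioms; by Corollary \ref{dichotomy} its dimension would be at least $2^{\aleph_0}$. The second is to find a criterion for conjugacy when the radical is not central, in which case Theorem \ref{main} gives only a necessary condition.

\begin{thebibliography}{CNPY}
\bibitem[\textbf{AW}]{AW} C. Akemann, N. Weaver, {\it Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA 101 (2004), 7522--7525.
\bibitem[\textbf{BS}]{BS} Y. Bahturin, H. Strade, {\it Locally finite-dimensional simple Lie algebras}, Russian Acad. Sci. Sb. Math. 81 (1995), 137--161.
\bibitem[\textbf{BZ}]{BZ} A. Baranov, A. Zhilinskii, {\it Diagonal direct limits of simple Lie algebras}, Comm. Algebra 27 (1999), 2749--2766.
\bibitem[\textbf{BG}]{BG} W. Baur, H. Gross, {\it Strange inner product spaces}, Comment. Math. Helv. 52 (1977), 491--495.
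\bibitem[\textbf{Bo}]{Bo} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer, New York, 1991.
\bibitem[\textbf{CNPY}]{CNPY} V. Chernousov, E. Neher, A. Pianzola, U. Yahorau, {\it On conjugacy of Cartan subalgebras in extended affine Lie algebras}, Adv. Math. 290 (2016), 260--292.
\bibitem[\textbf{C}]{C} P. M. Cohn, {\it Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
\bibitem[\textbf{DPS}]{DPS} E. Dan-Cohen, I. Penkov, N. Snyder, {\it Cartan subalgebras of root-reductive Lie algebras}, J. Algebra 308 (2007), 583--611, math/0603004.
\bibitem[\textbf{K}]{K} A. Kechris, {\it Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem[\textbf{KL}]{KL} A. Kechris, A. Louveau, {\it The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997), 215--242.
\bibitem[\textbf{NP}]{NP} K.-H. Neeb, I. Penkov, {\it Cartan subalgebras of $\gl_\infty$}, Canad. Math. Bull. 46 (2003), 597--616.
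\bibitem[\textbf{O}]{O} OpenAI, {\it A counterexample to Naimark's problem in ZFC}, preprint, 2026, github.com/openai/math.
\bibitem[\textbf{PK}]{PK} D. Peterson, V. Kac, {\it Infinite flag varieties and conjugacy theorems}, Proc. Natl. Acad. Sci. USA 80 (1983), 1778--1782.
\bibitem[\textbf{S}]{S} I. Stewart, {\it Conjugacy theorems for a class of locally finite Lie algebras}, Compositio Math. 30 (1975), 181--210.
\bibitem[\textbf{T}]{T} R. Tanaka, {\it A separably representable counterexample to Naimark's problem in ZFC}, arXiv:2609.26930.
\bibitem[\textbf{Z}]{Z} Y. Zhang, {\it Maximal cofinitary groups}, Arch. Math. Logic 39 (2000), 41--52.
\end{thebibliography}
\end{document}
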